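\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact Orbits and Stability of Magnetized Particles Around an Einstein-\AE ther Black Hole in a Uniform Magnetic Field}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We solve exactly the Hamilton-Jacobi equation for the equatorial motion of a neutral magnetized particle around a static Einstein-\AE ther black hole in an asymptotically uniform magnetic field. The field in the rest frame of the particle is conserved. Every orbit therefore traces the spatial path of a geodesic, and the radius of marginal radial stability does not depend on the magnetic coupling $b$. The shifts of the innermost stable circular orbit (ISCO) reported earlier come from evaluating the field in the static frame. The coupling does change the frequencies, which we obtain in closed form, and it causes a vertical instability. We classify the stable circular orbits for all values of $b$ and of the \ae ther parameters. The instability never occurs for $b\le1/5$, no stable circular orbit exists for $b\ge32\sqrt6/225$, and both constants are sharp. The \ae ther black hole can reproduce the ISCO radius of a Kerr black hole of equal mass exactly when $-1\le a/M<2(4-\sqrt{10})/3$. A unique coupling then reproduces the ISCO frequency as well, but for $a\neq0$ the orbital plane always precesses in the opposite sense. We also obtain the magnetic shift of the Kerr ISCO to first order in $b$ for arbitrary subextremal spin.
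\end{abstract}

\maketitle

\section{Introduction}

Einstein-\AE ther theory breaks local Lorentz symmetry through a dynamical unit timelike vector field while keeping general covariance \cite{JM}. Gravitational-wave observations constrain its couplings \cite{Oost}. The theory has exact static black hole solutions \cite{BBM,Ding}, which are convenient for asking whether a modification of gravity can be mistaken for the spin of a Kerr black hole.

Astrophysical black holes are surrounded by magnetic fields, often modelled by Wald's uniform test field \cite{Wald}. The motion of a neutral magnetic dipole in this field was formulated by de Felice and Sorge \cite{dFS}, see also \cite{Preti}. Rayimbaev, Abdujabbarov, Jamil and Han \cite{RAJH} applied the formalism to the \ae ther black hole. In the comoving frame they reported narrow bands of stable circular orbits. In the frame of the zero-angular-momentum observer (ZAMO) they computed the ISCO numerically for a few couplings. They concluded that the \ae ther parameters and the magnetic coupling can mimic the Kerr spin by giving the same ISCO radius.

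Later work found a radial upper limit on the coupling \cite{Narz}, and elliptic-function orbits after an expansion in the coupling \cite{Ukt}. The most recent studies compute magnetic ISCO shifts in the Kerr \cite{Jum} and Kerr-Bertotti-Robinson \cite{Chen} spacetimes. References \cite{Ukt,Jum,Chen} all evaluate the field in the ZAMO frame and keep the particle in the equatorial plane. Vertical instabilities have been studied for electrically charged particles \cite{Lobo,Abd}. We know of no corresponding classification for neutral dipoles.

Here we start from the same Hamilton-Jacobi equation as Ref.~\cite{RAJH}. We do not expand in the coupling, we keep the field in the rest frame of the particle as the equation requires, and we allow perturbations out of the plane. The ISCO and the degeneracy with the Kerr spin can then be determined analytically over the whole parameter space.

The paper is arranged as follows. Section~\ref{s2} gives the metric and the magnetic field. Section~\ref{s3} solves the equatorial motion, and Sec.~\ref{s4} classifies the stable circular orbits. Section~\ref{s5} makes the comparison with the Kerr black hole, and Sec.~\ref{s6} collects the results.

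The signature is $(-,+,+,+)$. We set $G_N=c=1$ and take the black hole mass $M$ and the bare particle mass $m_0$ as the units of length and of particle energy.

\section{Einstein-\AE ther black hole in a magnetic field}\label{s2}

The solution considered in Ref.~\cite{RAJH} is \cite{BBM,Ding}
\begin{equation}\label{metric}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2(d\theta^2+\sin^2\theta\,d\phi^2),\qquad
f=1-2x+qx^2,\qquad x=\frac1r,\qquad q=\frac{c_{14}-2c_{13}}{2(1-c_{13})}.
\end{equation}
The range $c_{13}<1$, $c_{14}<2$ corresponds to all $q<1$. We work outside the Killing horizon $r_+=1+\sqrt{1-q}$. The following abbreviations will be used throughout:
\begin{equation}\label{defs}
s=1-qx,\qquad h=1-qx^2,\qquad P=1-x(1+2s),\qquad D=1-x(1+s+4s^2).
\end{equation}
In the exterior $s>0$, and
\begin{equation}\label{ids}
\begin{aligned}
&f=1-x(1+s),\qquad P=f-xs,\qquad D=P-xs(4s-1),\\
&f_{,x}=-2s,\qquad P_{,x}=-(4s-1),\qquad D_{,x}=-6s(2s-1).
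\end{aligned}
\end{equation}

For $A_\phi=\frac12B_0\psi(r)\sin^2\theta$, the source-free Maxwell equations reduce to $r^2(f\psi_{,r})_{,r}=2\psi$. Wald's profile $\psi=r^2$, adopted in Ref.~\cite{RAJH}, solves this only for $q=0$. Substitution shows that $\psi=r^2-q$ is a solution for every $q$. The second solution diverges logarithmically at $r_+$. Corrections of this kind in nonvacuum metrics are known \cite{Azreg}. A static observer measures
\begin{equation}\label{field}
B^{\hat r}=B_0h\cos\theta,\qquad B^{\hat\theta}=-B_0\sqrt f\sin\theta .
\end{equation}
The correction vanishes in the equatorial plane, but it enters the vertical stability.

\section{Magnetized particle motion}\label{s3}

\subsection{Hamilton-Jacobi equation}

The particle obeys \cite{dFS,RAJH}
\begin{equation}\label{HJ}
g^{\mu\nu}p_\mu p_\nu=-m^2,\qquad m=1-\tfrac12{\cal D}^{\mu\nu}F_{\mu\nu},\qquad
{\cal D}^{\mu\nu}=\eta^{\mu\nu\alpha\beta}w_\alpha{\cal M}_\beta ,
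\end{equation}
where $p_\mu=\partial_\mu{\cal S}$, the vector $w^\mu=p^\mu/m$ defines the rest frame, and $m>0$. Worldlines are the characteristics of this equation. As in Ref.~\cite{RAJH}, spin-curvature forces are neglected.

We take a moment of fixed size that stays parallel or antiparallel to the rest-frame magnetic field. In the equatorial plane this is the usual orientation, normal to the plane. Off the plane it is the assumption that the dipole follows the field adiabatically. Then
\begin{equation}\label{mass}
m=1-b\,\frac{B}{B_0},\qquad b=\pm\frac{{\cal M}B_0}{m_0},
\end{equation}
where $B$ is the rest-frame field strength and $b>0$ for a parallel dipole. The coupling ${\cal B}$ of Ref.~\cite{RAJH} plays the role of $2b$ in its Sec.~III and of $b$ in its ISCO potential.

A purely magnetic field $\mathbf B$, seen from a frame with velocity $\mathbf v$, has magnetic part of squared strength $\gamma^2[\mathbf B^2-(\mathbf B\cdot\mathbf v)^2]$. With $E=-p_t$ and $L=p_\phi$, Eq.~(\ref{field}) therefore gives
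\begin{equation}\label{Q}
B=B_0\frac{\cal Q}{m},\qquad
{\cal Q}^2=E^2\Big(\sin^2\theta+\frac{h^2}{f}\cos^2\theta\Big)-f\,\big(h\cos\theta\,p_r-x\sin\theta\,p_\theta\big)^2 .
\end{equation}
Equation~(\ref{mass}) becomes $m(1-m)=b{\cal Q}$, so that
\begin{equation}\label{mQ}
m({\cal Q})=\tfrac12\Big(1\pm\sqrt{1-4b{\cal Q}}\Big).
\end{equation}
The upper sign is the \emph{principal branch}, which is continuous with $b=0$. The lower sign gives $m>0$ only for $b>0$. We exclude the fold $m=1/2$, where the equation cannot be solved smoothly for $m$. The motion is generated by
\begin{equation}\label{H}
H=\frac{g^{\mu\nu}p_\mu p_\nu+m^2({\cal Q})}{2m({\cal Q})}=0 .
\end{equation}

\subsection{Exact solution in the equatorial plane}

The plane $\theta=\pi/2$, $p_\theta=0$ is invariant by reflection symmetry. On it Eq.~(\ref{Q}) reduces to
\begin{equation}\label{key}
{\cal Q}=E ,
\end{equation}
whatever the values of $r$, $p_r$ and $L$. Physically, the redshift factor $\sqrt f$ in the field cancels against the Lorentz factor $\gamma=E/(m\sqrt f)$. Hence $m=m(E)$ is a constant of the motion, and a complete integral of Eq.~(\ref{HJ}) is
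\begin{equation}
{\cal S}=-Et+L\phi\pm\int\frac{dr}{f}\sqrt{E^2-f\big[m^2(E)+L^2x^2\big]}.
\end{equation}
Let $\varepsilon=E/m$ and $l=L/m$. Hamilton's equations for (\ref{H}), with parameter $\lambda$, give
\begin{equation}\label{eom}
\dot r^2=\varepsilon^2-f(1+l^2x^2),\qquad \dot\phi=lx^2,\qquad \dot t=\frac\varepsilon f+\kappa,\qquad
\kappa=-\frac{dm}{dE}=\frac{b}{1-2b\varepsilon},
\end{equation}
and the equation for $p_r$ is the geodesic one.

\medskip\noindent\textbf{Result 1.} \emph{The equatorial worldlines are $\big(t_g(\lambda)+\kappa\lambda,\ r_g(\lambda),\ \phi_g(\lambda)\big)$, where $(t_g,r_g,\phi_g)$ is a timelike geodesic with proper time $\lambda$. At given $\varepsilon$ and $l$, the turning points, the periastron advance and the scattering angle are independent of $b$.}\medskip

Only Eq.~(\ref{key}) was used. Result 1 therefore holds, with $\kappa=-dm/dE$, for any smooth dependence of the mass on $B$ away from folds. This includes the weak-interaction form $m^2=1-2bB/B_0$.

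The tangent to the worldline is $w+\kappa\,\partial_t$. Its misalignment with the momentum is the familiar hidden momentum of a magnetic dipole \cite{GHW}. Its squared norm is $-(1+2\kappa\varepsilon+\kappa^2f)$. On the principal branch $1+2\kappa\varepsilon=(1-2b\varepsilon)^{-1}>0$, so the worldline is timelike.

\subsection{Circular orbits}

By Eq.~(\ref{eom}), circular orbits require $P>0$ and have the geodesic values
\begin{equation}\label{circ}
\varepsilon=\frac f{\sqrt P},\qquad l^2=\frac{s}{xP},\qquad \varepsilon_{,x}=-\frac{D}{2P^{3/2}} .
\end{equation}
Small radial oscillations have squared frequency $x^3D/P$ with respect to $\lambda$. Radial stability is thus decided by the sign of $D$.

The equation $D=0$ is the standard Reissner-Nordstr\"om cubic, and it has a convenient parametrization. Let $\sigma$ be the value of $s$ at a zero $r_I$. Then $r_I=1+\sigma+4\sigma^2$ and $q=(1-\sigma)r_I$, that is,
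\begin{equation}\label{isco}
1-q=\sigma^2(4\sigma-3),\qquad r_I=1+\sigma+4\sigma^2,\qquad
f_I=\frac{4\sigma^2}{r_I},\qquad P_I=\frac{\sigma(4\sigma-1)}{r_I}.
\end{equation}
For each $q<1$ the first equation has exactly one real root, and $\sigma>3/4$. So $D$ has exactly one zero $r_I$, which decreases from $\infty$ to $4$ as $q$ increases to $1$. Since $D<0$ at the horizon and $D\to1$ at infinity, $D$ has the sign of $r-r_I$. For $r\ge r_I$ we also have $s>3/4$, $0<P<1$ and $\varepsilon<1$.

\medskip\noindent\textbf{Result 2.} \emph{For every coupling, circular orbits are radially stable for $r>r_I$ and radially unstable for $r<r_I$. The radius $r_I$ depends only on $q$.}

\subsection{Comparison with earlier treatments}

The comoving field of Ref.~\cite{RAJH} is $B_0f(f-\Omega^2r^2)^{-1/2}$. This equals $B_0\varepsilon$, in agreement with Eq.~(\ref{key}). The bands of orbits reported there as stable lie next to the photon sphere, inside $r_I$, and Result 2 shows that they are unstable. The discrepancy arises because the field is evaluated at $p_r=0$ before the effective potential is analysed. This omits the contribution of the interaction to the radial kinetic term.

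The ISCO calculations of Refs.~\cite{RAJH,Ukt} use the static-frame value $B_0\sqrt f$ instead of $\gamma B_0\sqrt f$. The omitted factor is not a small correction to the force, since along an orbit its gradient cancels that of $\sqrt f$ exactly. The static-frame prescription describes a body that is purely magnetic for the static observer and so has an electric dipole moment in its own frame. It does not satisfy the condition ${\cal D}^{\mu\nu}w_\nu=0$ implied by Eq.~(\ref{HJ}).

The absence of a linear ISCO shift does not depend on defining the rest frame by the momentum. If the tangent to the worldline is used instead, the action is $-\int(1-bB/B_0)\,d\tau$, which on the equator equals $\int(-d\tau+bf\,dt)$. Then
\[
(dr/d\tau)^2=(E+bf)^2-f-L^2fx^2 .
\]
Taking $f$ as the radial variable, Eq.~(\ref{ids}) gives $d^2(fx^2)/df^2=D/(2s^3)$. Marginal stability requires $L^2D=4b^2s^3$, so the shift is outward and of order $b^2$. From now on we use Eq.~(\ref{HJ}).

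\section{Stability of circular orbits}\label{s4}

\subsection{Orbital and epicyclic frequencies}

Put $\vartheta=\theta-\pi/2$ and expand about a circular orbit at fixed $E$ and $L$. Since $p_r$ is itself of first order, Eq.~(\ref{Q}) gives, up to cubic terms,
\begin{equation}
{\cal Q}=E+\frac{E(h^2-f)}{2f}\,\vartheta^2-\frac{fx^2}{2E}\,p_\theta^2 .
\end{equation}
Define
\begin{equation}\label{kG}
k=\kappa\sqrt P=\frac{b\sqrt P}{1-2b\varepsilon},\qquad
G=\frac{h^2-f}{xs}=2-\frac{qxh}{s}.
\end{equation}
For $r\ge r_I$ we have $G\ge2$ if $q\le0$. If $0<q<1$, then $x<1/4$ and $G>5/3$. Using Eq.~(\ref{circ}), the quadratic part of $H$ is
\begin{equation}\label{H2}
H_2=\frac{1}{2m}\Big[fp_r^2+\frac{m^2x^3D}{fP}\,\delta r^2+(1+k)\,x^2p_\theta^2+(1-kG)\,L^2x^2\vartheta^2\Big].
\end{equation}
On the orbit $\dot t=(1+k)/\sqrt P$ and $\dot\phi^2=x^3s/P$. The frequencies measured at infinity are therefore
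\begin{equation}\label{freq}
\Omega_\phi=\frac{\sqrt{x^3s}}{1+k},\qquad
\frac{\Omega_r^2}{\Omega_\phi^2}=\frac Ds,\qquad
\frac{\Omega_\theta^2}{\Omega_\phi^2}=(1+k)(1-kG).
\end{equation}
We call an orbit stable when both ratios are positive. A negative ratio means exponential growth of perturbations.

On the principal branch $2b\varepsilon<1$, so $k>-P/(2f)>-1/2$. Vertical stability then means $kG<1$, or
\begin{equation}\label{Y}
b\,Y(r)<1,\qquad Y=2\varepsilon+G\sqrt P .
\end{equation}
If also $r>r_I$, then $H_2$ is positive definite. Solving $H=0$ for $E$ at fixed $L$ gives the Hamiltonian for evolution in $t$, whose quadratic part is $H_2/\dot t$. The orbit is a strict local minimum of this conserved energy, so it is also nonlinearly stable.

The other branch adds no stable orbits. There $1/2<b\varepsilon<1$, so $k<-P/f$ and $1+k<v^2$, where $v^2=xs/f<1$. A static observer measures the speed $v/|1+k|$. A timelike orbit must therefore have $1+k<-v$, and then $\Omega_\theta^2<0$ for $r\geq r_I$. Conversely, $bY<1$ forces $2b\varepsilon<1$. Hence \emph{a timelike circular orbit is stable if and only if $r>r_I$ and $bY(r)<1$.}

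\subsection{Radial profile of the threshold}

At infinity $Y=4$. At $r_I$, Eqs.~(\ref{isco}) and (\ref{kG}) give $G_I=3f_I$, so that $Y_I=\varepsilon_I(2+3P_I)$. We write
\begin{equation}\label{bI}
b_I=\frac1{Y_I}=\frac{(4\sigma^2+\sigma+1)\sqrt{16\sigma^3+3\sigma-1}}{4\sigma^{3/2}\,(20\sigma^2-\sigma+2)} .
\end{equation}
Both $\varepsilon_I^{-2}=1+(3\sigma-1)/(16\sigma^3)$ and $1-P_I=(1+2\sigma)/r_I$ decrease for $\sigma>3/4$. Thus $b_I$ increases with $q$, from $1/5$ as $q\to-\infty$ to $32\sqrt6/225$ as $q\to1$.

To find the behaviour between $r_I$ and infinity, we use $G_{,x}=-q[1-(1-s)(1-P)]/s^2$ together with Eqs.~(\ref{ids}) and (\ref{circ}):
\begin{equation}\label{W}
W\equiv\sqrt P\,Y_{,x}=-\frac DP-\frac{(4s-1)G}{2}-\frac{qP}{s^2}\big[1-(1-s)(1-P)\big].
\end{equation}
At $x=0$ this gives $W=-4-q$. At $r_I$ the last two terms are $-6\sigma P_I$ and $6(\sigma-1)P_I$, so $W=-6P_I<0$. There are three cases.

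(i) $0\le q<1$. No term in Eq.~(\ref{W}) is positive and the second is negative, so $W<0$.

(ii) $-4\le q<0$. Here $1<s\le\sigma<2$. The last term is at most $|q|P/s<4P$. Also $D/P\ge D$ and $(4s-1)G/2>3$. Hence
\[
W<4P-D-3=x(4s^2-7s-3)<0 .
\]

(iii) $q<-4$. Put $n=-q$ and $y=nP=n-(s-1)(1+2s)$, and use $s=1+nx$ as the variable. Then
\[
W=-\frac{nD}{y}-\frac{4s-1}{2}\Big[3-\frac1s+\frac{(s-1)^3}{ns}\Big]+\frac{y}{s^2}+P\Big(2s-3+\frac1{s^2}\Big).
\]
We bound the $s$-derivatives of the four terms in turn. The first is at most $6s(2s-1)/y$, because $D\ge0$ and $y$ decreases. The second is below $-11/2$. The third equals $-(4s-1)/s^2-2y/s^3$. The fourth is below $2$, because $P<1$ decreases and its cofactor is nonnegative. Therefore
\begin{equation}\label{Ws}
\frac{dW}{ds}<\frac{6s(2s-1)}{y}-\frac{4s-1}{s^2}-\frac{2y}{s^3}-\frac72 .
\end{equation}
For $s\le7/5$ we have $y>2.48$, and the right side is below $6.1-2.3-1.8-3.5<0$. For $s\ge7/5$ we use $y\ge n(P-D)=s(s-1)(4s-1)$. The right side is then below
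\[
\frac3{s-1}-\Big(4-\frac1s\Big)\Big(2-\frac1s\Big)-\frac72\ \le\ \frac{15}2-\frac{207}{49}-\frac72<0 .
\]
So $W$ decreases strictly from a positive to a negative value.

It follows that $Y$ increases with $r$ from $Y_I$ to $4$ when $q\ge-4$. When $q<-4$ it has a single interior maximum $Y_{\max}>4$.

This maximum is less than $5$. For $q<0$, put $z=-qx^2$. Then $G<2+h$ and $h^2P<(1+z)^2(1-2z)<1$, so $G\sqrt P<3$. Together with $\varepsilon<1$ this gives $Y<5$.

\subsection{Critical values of the magnetic coupling}

Combining this profile with Eq.~(\ref{Y}) gives the full classification.

\medskip\noindent\textbf{Result 3.} \emph{For $-4\le q<1$ the radii of the stable circular orbits form the set}
\begin{equation}
\begin{cases}
r_I<r<\infty, & b\le1/4,\\
r_I<r<r_O, & 1/4<b<b_I,\\
\text{empty}, & b\ge b_I,
\end{cases}
\end{equation}
\emph{where the outermost radius $r_O$ is the unique root of $bY=1$ beyond $r_I$.}

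\emph{For $q<-4$ all orbits with $r>r_I$ are stable if $b<1/Y_{\max}$, where $1/5<1/Y_{\max}<1/4$. For larger $b$ the stable set consists of a ring starting at $r_I$, present exactly when $b<b_I$, and a separate region extending to infinity, present exactly when $b<1/4$.}

\emph{For every $q<1$, stable circular orbits exist if and only if $b<\max(b_I,1/4)$.}\medskip

In particular, all orbits beyond $r_I$ are stable for $b\le1/5$, and none is stable for $b\ge32\sqrt6/225\simeq0.348$. The limits of $b_I$ show that neither constant can be improved uniformly in $q$. The ISCO is at $r_I$ whenever $b<b_I$. The only other way to have stable orbits is $b_I\le b<1/4$, which requires $q<-4$. The inner edge is then set by the vertical instability.

For the Schwarzschild black hole $Y=(4-10x)/\sqrt{1-3x}$, and
\begin{equation}
r_I=6,\qquad b_I=\frac{3\sqrt2}{14}\simeq0.303,\qquad
r_O=\frac{80b^2-3+\sqrt{9-80b^2}}{2(16b^2-1)} .
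\end{equation}
The instability has a simple origin. On each sphere the field (\ref{field}) is weakest at the equator, so a parallel dipole is pulled out of the plane. A purely equatorial analysis cannot detect this.

\section{Static \ae ther black hole versus Kerr black hole}\label{s5}

As in Ref.~\cite{RAJH}, we compare with geodesics around a Kerr black hole of the same mass, and we identify the areal radius with the Boyer-Lindquist radius. Section~\ref{free} drops both conventions. The spin $a\in[-1,1]$ is negative for retrograde orbits. The Kerr frequencies are \cite{BPT,AG}
\begin{equation}\label{kerr}
\Omega_\phi=\frac1{r^{3/2}+a},\qquad
\frac{\Omega_r^2}{\Omega_\phi^2}=1-\frac6r+\frac{8a}{r^{3/2}}-\frac{3a^2}{r^2},\qquad
\frac{\Omega_\theta^2}{\Omega_\phi^2}=1-\frac{4a}{r^{3/2}}+\frac{3a^2}{r^2}.
\end{equation}
The Kerr ISCO radius decreases from $9$ to $1$ as $a$ increases, and it satisfies
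\begin{equation}\label{aK}
a=\tfrac13\sqrt r\,(4-\rho),\qquad \rho=\sqrt{3r-2}.
\end{equation}

\subsection{ISCO radius}

The radius $r_I$ takes each value $r>4$ exactly once. Solving Eq.~(\ref{isco}) gives
\begin{equation}\label{match}
\sigma=\frac{\sqrt{16r-15}-1}{8},\qquad q=\frac r8\Big(9-\sqrt{16r-15}\Big).
\end{equation}
For $r\le9$ this yields $q>-2.66$. The exceptional ISCOs with $q<-4$ therefore lie beyond the Kerr range. The two ISCO radii can agree if and only if $4<r\le9$, that is,
\begin{equation}\label{range}
-1\le a<\tfrac23\big(4-\sqrt{10}\big)\simeq0.5585 .
\end{equation}
Equations (\ref{aK}) and (\ref{match}) then fix $q$, and every coupling $b<b_I$ is allowed.

For $a=-1$ and $c_{14}=0$ we obtain $c_{13}\simeq0.7262$, which agrees with the field-free value in Ref.~\cite{RAJH}. The largest prograde spin quoted there for the field-free case, $0.4799$, is replaced by Eq.~(\ref{range}). No magnetic coupling enlarges this range.

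\subsection{ISCO frequency and nodal precession}

Since $b$ is still free, we can also require equal orbital frequencies. By Eqs.~(\ref{freq}) and (\ref{kerr}), this means $1+k=\sqrt\sigma\,(1+ar^{-3/2})$. Equations (\ref{isco}) and (\ref{aK}) give
\[
ar^{-3/2}=\frac{6-r}{r(4+\rho)}=\frac{(1-\sigma)(5+4\sigma)}{r(4+\rho)},
\]
and hence
\begin{equation}\label{kstar}
k=(\sigma-1)\Big[\frac1{1+\sqrt\sigma}-\frac{\sqrt\sigma\,(5+4\sigma)}{r(4+\rho)}\Big].
\end{equation}
The bracket is positive, because $\rho>3$ and
\[
(\sqrt\sigma+\sigma)(5+4\sigma)\le\tfrac12(1+3\sigma)(5+4\sigma)<7(1+\sigma+4\sigma^2)<r(4+\rho).
\]
So $k$ has the sign of $\sigma-1$, which is the sign of $-a$. Moreover $|k|\le|\sqrt\sigma-1|<0.15$, since $3/4<\sigma<1.3$.

We have $P_I/(2f_I)=(4\sigma-1)/(8\sigma)>1/3$ and $G_I=3f_I<3$. This value of $k$ is therefore attained on the principal branch, and it satisfies $kG_I<1$. The required coupling is unique:
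\begin{equation}\label{bstar}
b=\frac{k\sqrt{P_I}}{P_I+2kf_I}.
\end{equation}

No freedom is left for the vertical frequency. At the common ISCO,
\begin{equation}
\Big(\frac{\Omega_\theta^2}{\Omega_\phi^2}-1\Big)_{\text{\ae ther}}=-k\,\big[G_I(1+k)-1\big],\qquad
\Big(\frac{\Omega_\theta^2}{\Omega_\phi^2}-1\Big)_{\rm Kerr}=-\frac{a\rho}{r^{3/2}} .
\end{equation}
Since $G_I(1+k)>\frac53\times0.85>1$, the first expression has the sign of $a$. The second has the sign of $-a$.

\medskip\noindent\textbf{Result 4.} \emph{The \ae ther black hole can reproduce the Kerr ISCO radius exactly for the spins (\ref{range}). For each such spin, one and only one pair $(q,b)$ reproduces both the radius and the orbital frequency. It is given by Eqs.~(\ref{match}), (\ref{kstar}) and (\ref{bstar}). If $a\ne0$, the nodal precession frequencies $\Omega_\phi-\Omega_\theta$ of the two models then have opposite signs.}

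\subsection{A test independent of mass and coordinates}\label{free}

The frequency ratios require no knowledge of the mass or the radius. Let $\zeta=\Omega_r^2/\Omega_\phi^2$. For the \ae ther black hole,
\[
\zeta_{,x}=\frac{qD-6s^2(2s-1)}{s^2}<0\qquad(r>r_I).
\]
This is immediate for $q\le0$. For $q>0$ it follows from $s>3/4$ and $qD<1$. For Kerr, $\zeta_{,r}=6(1-a/\sqrt r)^2/r^2>0$ outside the ISCO.

If any stable orbit exists, then $b<0.35$, so $1-2b\varepsilon>0$ for all $r>r_I$. In both models $\Omega_\theta^2/\Omega_\phi^2$ is therefore a real-analytic function of $\zeta\in(0,1)$. If the two functions agree on an interval, they agree everywhere. As $\zeta\to1$ the Kerr function tends to $1$, while the \ae ther function tends to $1-b/(1-2b)^2$. Agreement forces $b=0$. Then $\Omega_\theta=\Omega_\phi$ identically, which forces $a=0$.

\medskip\noindent\textbf{Result 5.} \emph{For no choice of mass, $q$ and $b$ does the \ae ther black hole reproduce the two frequency ratios of a Kerr black hole with $a\ne0$ over an interval of stable circular orbits.}

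\subsection{Magnetized particle around the Kerr black hole}

Rotation spoils the cancellation (\ref{key}). For Wald's uncharged solution \cite{Wald}, the equatorial field components are $F_{r\phi}=B_0(r+a^2/r^2)$ and $F_{rt}=-B_0a/r^2$. Hence
\begin{equation}
{\cal Q}=\frac{EF_{r\phi}+LF_{rt}}{B_0r}=E-\frac{a(L-aE)}{r^3}.
\end{equation}
Normalize $\varepsilon$ and $l$ by $m(E)$, and put $X=l-a\varepsilon$. To first order in $b$, the radial function is
\begin{equation}
{\cal R}=A+2x-Cx^2+2X^2x^3+g(x),\qquad g=-\eta\,x^3(1-2x+a^2x^2),
\end{equation}
with $A=\varepsilon^2-1$, $C=X^2+2a\varepsilon X+a^2$ and $\eta=2abX$. The ISCO is a triple zero of ${\cal R}$. At $b=0$ it has $X=r/\sqrt3$ and $\varepsilon=\rho/\sqrt{3r}$.

Let $u=\delta(X^2)$, and let primes denote $x$-derivatives. Varying ${\cal R}={\cal R}'={\cal R}''=0$ gives
\[
\delta C=3ux+\frac{g'}{2x},\qquad \delta A=ux^3+\frac{xg'}2-g,\qquad -12X^2\delta x=6ux+g''-\frac{g'}x .
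\]
The definition of $C$ gives $\delta C=u(1+a\varepsilon/X)+aX\delta A/\varepsilon$. Eliminating $\delta A$ and $\delta C$, and using Eq.~(\ref{aK}), we find
\[
\frac{4x(\rho-1)^2}{3\rho}\,u=-\frac{4\eta x^2(\rho-1)^2(2\rho-3)}{9\rho}.
\]
For $a<1$ this gives $u=-\eta x(2\rho-3)/3$. The third equation then becomes $12X^2\delta x=\frac43\eta x^2(\rho-1)(2\rho-5)$, so that
\begin{equation}\label{shift}
\delta r_{\rm ISCO}=-\frac{2(\rho-1)(2\rho-5)}{3\sqrt3\,r}\,ab+O(b^2),\qquad -1\le a<1 .
\end{equation}

The linear shift vanishes only at $a=0$ and $a=\sqrt{11}/4$. For a parallel dipole it is inward between these two spins, whereas the ZAMO prescription gives an outward shift \cite{Jum}. Apart from those two spins, weakly magnetized particles with different moments have different ISCO radii around a Kerr black hole. Around the \ae ther black hole they all have the same one.

\subsection{Schwarzschild MOG black hole}

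Reference~\cite{RAJH} also makes a comparison with the modified-gravity (MOG) metric $f=1-2(1+\alpha)M'/r+\alpha(1+\alpha)M'^2/r^2$. This is Eq.~(\ref{metric}) with $M=(1+\alpha)M'$ and $q=\alpha/(1+\alpha)$. All our results therefore apply to it for $\alpha>-1$, provided the particle does not couple to the MOG vector field. Unlike the Kerr degeneracy, this one is complete when $M'$ is not known independently.

\section{Summary and discussion}\label{s6}

We have studied a neutral magnetized particle around the static Einstein-\AE ther black hole, with the magnetic field evaluated in the rest frame of the particle. The main results are the following.

\begin{itemize}
\item The equatorial motion is exactly solvable for every coupling. The orbits trace geodesic paths, and only their timing changes.

\item The radius of marginal radial stability is given by Eq.~(\ref{isco}) and does not depend on the coupling. The bands of orbits next to the photon sphere are unstable.

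\item The three orbital frequencies are given by Eq.~(\ref{freq}). A vertical instability can produce an outermost stable circular orbit, and it removes all stable circular orbits exactly when $b\ge\max(b_I,1/4)$.

\item The Kerr ISCO radius can be mimicked exactly for $-1\le a/M<2(4-\sqrt{10})/3$, and the ISCO frequency can be matched at the same time. For $a\ne0$ the sense of the nodal precession then distinguishes the two black holes.

\item For a rotating black hole the magnetic ISCO shift is given, to first order in $b$, by Eq.~(\ref{shift}).
\end{itemize}

These statements concern a test particle obeying Eq.~(\ref{HJ}) in a test field. Those involving vertical motion also assume that the dipole follows the local field. They cover the whole parameter range scanned in Ref.~\cite{RAJH}, which is much wider than the observationally allowed one \cite{Oost}.

Realistic couplings are also very small. In Gaussian units $|b|={\cal M}B_0/(m_0c^2)$. For the magnetar values ${\cal M}=1.6\times10^{32}\,{\rm G\,cm^3}$, $m_0=1.4M_\odot$ and $B_0=10\,$G used in Ref.~\cite{RAJH}, this gives $|b|\simeq6\times10^{-22}$, far below the estimate made there. The critical couplings are therefore limits of the model and are not predictions for a known source.

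\end{document}
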